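# Exact Persistence Amplitudes in the Voter Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the lower tail of $P_n(t)$, the fraction of voters with $n$ opinion changes by time $t$. The persistent fraction $P_0(t)$ is known to decay exponentially in $\ln^2t$, $\sqrt t$ and $t/\ln t$ in dimensions $d=2,3,4$, but only up to undetermined constants in the exponent. We prove that the amplitudes exist and determine them for all initial concentrations. For $d=4$ the amplitude is a squared arcsine, for $d=2$ it is the infimum of a one-dimensional functional, and for $d=3$ it is the infimum of a space-time action. The same amplitudes govern voters with few changes. For $d=3,4$, allowing any $o(t)$ changes leaves the amplitude unaltered. For $d=2$, allowing $t^a$ changes multiplies it by $1-a^2$.

## I. Introduction

Correlation functions describe a coarsening system at a few instants. Persistence depends on the whole history of a site, and it remains difficult even when the correlation functions are solvable, as they are in the voter model.

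Ben-Naim, Frachebourg and Krapivsky [1] described this history by the distribution $P_n(t)$ of the number of opinion changes. Let $c_\pm$ be the initial concentrations, and let $P_0^\pm(t)$ be the fraction of voters who hold the opinion $\pm$ throughout $[0,t]$. In one dimension $P_0^\pm$ decays algebraically, with an exactly known exponent [2]. In two dimensions the simulations of [1] gave $P_0\sim\exp(-{\rm const}\times\ln^2t)$, while for $d>2$ a nearly Poissonian distribution was proposed.

The correct orders of magnitude are now established. Put
$$b_2=\ln^2t,\qquad b_3=\sqrt t,\qquad b_4=t/\ln t .$$
Then $-\ln P_0^\pm/b_d$ stays between two positive constants. This was proved by Bramson, Cox and Griffeath [3] for $d=3,4$, and completed by Maillard and Mountford [4] for $d=2$. Howard and Godrèche [5] obtained the same orders by field theory. They also predicted the first term of the two-dimensional amplitude in powers of the opposing concentration. To our knowledge, the amplitudes have been neither determined nor shown to exist.

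We prove that, for independent initial opinions with $0<c_\pm<1$ and $d=2,3,4$,
$$\ln P_0^\pm(t)\simeq-\kappa_d(c_\mp)\,b_d ,\tag{1}$$
where $\simeq$ means that the ratio tends to one. In four dimensions,
$$\kappa_4(c)=\frac{\pi^2}{4\gamma_4}\arcsin^2\sqrt c ,\tag{2}$$
where $\gamma_d$ is the escape probability of simple random walk. In particular, $\kappa_4(1/2)=\pi^4/(64\gamma_4)\approx1.89$. In two dimensions,
$$\kappa_2(c)=\frac18\inf_{V(0)=0,\ V(\infty)=c}\int_0^\infty\frac{[zV''+(1+z)V']^2}{V(1-V)}\,dz .\tag{3}$$
The amplitude $\kappa_3$ is given in Eq. (7). More generally, with $c=\min(c_+,c_-)$, we prove
$$\ln\sum_{k\le n}P_k(t)\simeq\begin{cases}-(1-a^2)\,\kappa_2(c)\,b_2,& d=2,\quad n=t^{a+o(1)},\ 0\le a<1,\\ -\kappa_d(c)\,b_d,& d=3,4,\quad n=o(t).\end{cases}\tag{4}$$

Several ingredients come from other problems. Combining exponential martingales with a minimax argument is standard in hydrodynamic large deviations [6]. A logarithmic radial variable and an arcsine rate appear for the two-dimensional exclusion process in work of Chang, Landim and Lee [7]. The renormalization of the voter noise by an escape probability is familiar from Cox, Durrett and Perkins [8]. Our division into few-particle cells is modeled on Lieb and Yngvason's treatment of the dilute Bose gas [9].

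Section II defines the variational problems, proves Eq. (1) by matching bounds, and estimates $\kappa_2$. Section III proves Eq. (4), and Sec. IV is a summary.

## II. Persistent Voters

### A. Continuum Theory

Each site of $\mathbb Z^d$ copies a uniformly chosen neighbor at rate one. Let $\eta_s(x)\in\{0,1\}$ indicate the opposing opinion, whose concentration is $c$. The flip rate $w_x(\eta)$ is the fraction of neighbors that disagree with $x$. Under $\mathbb P_v$ the variables $\eta_0(x)$ are independent with means $v(x)$. For a set of times $I$, put
$$H_v(I)=\mathbb P_v\big(\eta_s(0)=0\text{ for all }s\in I\big),\tag{5}$$
so that $P_0^\pm(t)=H_{c_\mp}([0,t])$.

We write $L=\ln t$ and $b=b_d$. The letter $C$ denotes constants independent of $t$. The kernel and semigroup of the rate-one walk are $q_s$ and $Q_s$. We use the local limit theorem, the usual tail bounds, and the $\ell^1$ bounds $C/\sqrt s$ and $C/s$ on the gradient and time derivative of $q_s$ [10]. Let $\gamma(\tau)$ be the probability that two walks started at neighboring sites have not met by time $\tau$. Then $\gamma(\tau)\simeq\pi/\ln\tau$ for $d=2$, and $\gamma(\tau)\to\gamma_d$ for $d>2$.

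For $d=2,3$, a *history* on $[0,K]$ is a function $v:[0,K]\times\mathbb R^d\to[0,1]$ of the form
$$v=c-\mathcal Gf,\qquad \mathcal Gf(s)=\int_0^se^{(s-r)\Delta/2d}f(r)\,dr,\qquad f\in L^2 .$$
Its action, with the convention $0/0=0$, is
$$S(v)=\iint\frac{f^2}{4v(1-v)}\,dx\,ds,\qquad f=\frac{\Delta v}{2d}-\partial_sv .\tag{6}$$
We use the same formula for smooth $v$ in $d=4$. The action is convex, because its integrand equals $\sup_\Phi[\Phi f-\Phi^2v(1-v)]$.

For $d<4$ the $L^2$ norm of the heat kernel is integrable at small times. Hence $x\mapsto v(\cdot,x)$ is continuous into $L^2(0,K)$, and we may define
$$\kappa_3(c)=\gamma_3^{-1}\inf\{S(v):\ K=1,\ v(\cdot,0)=0\}.\tag{7}$$

For $d=2$ the relevant histories are self-similar, $v=V(x/\sqrt s)$. With $\mathcal L=\frac14\Delta+\frac12y\cdot\nabla$, define
$$\kappa_2(c)=\frac1{2\pi}\inf J(V),\qquad J(V)=\int_{\mathbb R^2}\frac{(\mathcal LV)^2}{4V(1-V)}\,dy .\tag{8}$$
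The infimum is over continuous $V:\mathbb R^2\to[0,1]$ with $V(0)=0$ and with $V-c$ and $\mathcal LV$ in $L^2$. By convexity we may average over rotations, and the substitution $z=|y|^2$ gives Eq. (3).

Both infima are finite. Take $V=c\chi^4$, or $v=c\chi^4(x/\sqrt s)$, where $0\le\chi\le1$ is smooth, vanishes near the origin, and equals one outside a ball. Mixing any competitor with a small amount of this one shows that we may also require $\sup V<1$, or $\sup v<1$.

### B. Exact Relations

Opinions traced backward in time follow coalescing random walks [11]. Let $\Xi(I)$ be the set of initial sites whose opinions reach the origin during $I$. Then
$$H_v(I)=\mathbb E\prod_{x\in\Xi(I)}[1-v(x)].\tag{9}$$

Harris' inequality [11] states that, for totally ordered opinions and independent initial states, increasing events of the trajectory are positively correlated. The same holds for decreasing events, so
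$$H_v(I\cup I')\ge H_v(I)H_v(I').\tag{10}$$
Jensen's inequality applied to (9) gives
$$-\ln H_v(I)\le\sum_x\mathbb P(x\in\Xi(I))\ln\frac1{1-v(x)} .\tag{11}$$

A reverse bound follows from a negative correlation of the kind used by Arratia [12]. Give two disjoint sets the opinions $+1$ and $-1$, and give all other sites the opinion $0$. By Harris' inequality, the events that $\Xi$ misses the first set and that it misses the second are negatively correlated. Thus $\mathbb P(\Xi\cap A=\emptyset)\le\prod_{x\in A}\mathbb P(x\notin\Xi)$. Averaging over $A=\{\eta_0=1\}$ gives $H_{1/2}\le e^{-\mathbb E|\Xi|/2}$. Combining this with (11) and the bound of [3] for $H_{1/2}$, we obtain
$$-\ln H_c([0,t])\le Cb\,\ln\frac1{1-c}\qquad(d=3,4),\tag{12}$$
with $C$ independent of $c$.

The opinion of a given site survives to time $h>1$ with probability at most $C/[h\gamma(h)]$ [13]. Given survival, it travels farther than $r\sqrt h$ by time $2h$ with probability at most $Ce^{-\beta r}$, for some $\beta>0$ [14, Lemma 4]. Therefore
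$$\mathbb P\big(x\in\Xi([h,2h])\big)\le\frac{C}{h\gamma(h)}\,e^{-\beta|x|/\sqrt h}.\tag{13}$$

Finally, uniformly in the starting configuration $\eta$,
$$\big|\mathbb E_\eta w_x(\eta_\tau)-2\gamma(\tau)u(1-u)\big|\le e(\tau),\qquad u=Q_\tau\eta(x),\tag{14}$$
where $e(\tau)$ is bounded and is $o(\gamma(\tau))$ as $\tau\to\infty$.

To prove this, note that two neighbors disagree when their backward walks do not meet and end on different opinions. Put $\ell=\tau/\ln^3\tau$. Forbidding meetings only up to time $\ell$ changes the probability by at most $\gamma(\ell)-\gamma(\tau)=o(\gamma(\tau))$. After time $\ell$ the walks are then independent, and each ends on opinion 1 with probability $Q_{\tau-\ell}\eta(X_\ell)$. This differs from $u$ by $O(\sqrt{\ell/\tau})=o(\gamma(\tau))$ in mean, which gives (14).

### C. Upper Bound

For $d=2$, fix $a\in(0,1)$, and put $d\nu=s^{-1}\ln s\,ds$ on $[t^a,t]$ and $\kappa=(1-a^2)\kappa_2(c)$. For $d=3,4$, put $d\nu=(b/t)\,ds$ on $[0,t]$ and $\kappa=\kappa_d(c)$. We show that
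$$\lim_{\epsilon\to0}\limsup_{t\to\infty}\frac1b\ln\mathbb P_c(E_\epsilon)\le-\kappa,\qquad E_\epsilon=\Big\{\int\eta_s(0)\,d\nu\le\epsilon b\Big\}.\tag{15}$$
Persistence implies $E_\epsilon$, so this gives the upper bound in (1), after letting $a\to0$ when $d=2$.

*An exponential inequality.* Take a summable source $\psi_s=\alpha_s\delta_0-g_s$ with $|\alpha_s|\,ds\le C\,d\nu$, and put
$$\phi_s=\int_s^tQ_{r-s}\psi_r\,dr .$$
All these functions are zero for $s>t$. Choose $0<\lambda\le1/2$, and suppose that $\delta=\sup_s(1+\lambda s)\|\phi_s\|_\infty\le1$. With $\mathcal F_s$ the natural filtration, define
$$W_s=\tfrac12\sum_x\phi_s(x)^2w_x(\eta_s),\qquad \bar W_s=\mathbb E[W_s\mid\mathcal F_{(1-\lambda)s}].$$
We claim that
$$\ln\mathbb E_c\exp\Big(-\int_0^t\big[\langle\psi_s,\eta_s-c\rangle+\bar W_s\big]ds\Big)\le\|\phi_0\|_2^2+C\delta\int_0^t\|\phi_s\|_2^2\,ds .\tag{16}$$

The drift of $\eta$ is its lattice Laplacian. Hence
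$$-\int_0^t\langle\psi_s,\eta_s-c\rangle\, ds=-\langle\phi_0,\eta_0-c\rangle+M_t,$$
where $M$ is a martingale that jumps by $\pm\phi_s(z)$ when $z$ flips. Also $\int_0^t(W_s-\bar W_s)\,ds=M'_t$, where $M'$ is the martingale
$$M'_s=\int_0^t\big(\mathbb E[W_r|\mathcal F_s]-\mathbb E[W_r|\mathcal F_{\min(s,(1-\lambda)r)}]\big)\,dr .$$

A flip of $z$ at time $s$ affects $w_x(\eta_r)$ only if $x$ or one of its neighbors descends from $z$. Let $\Pi$ denote the average over neighbors. The jump of $M'$ is then bounded by $j_s(z)$, where
$$j_s=\tfrac12\int_s^{s/(1-\lambda)}Q_{r-s}(1+\Pi)\phi_r^2\,dr .$$
Since $\|\phi_r\|_\infty\le\min(\delta,\delta/\lambda r)$, Minkowski's inequality gives
$$\|j_s\|_\infty\le2\delta^2,\qquad\int\|j_s\|_2^2\,ds\le4\delta^2\int\|\phi_s\|_2^2\,ds .\tag{17}$$

Let $y_z$ be the jump of $M+M'$ caused by a flip of $z$. The process
$$\exp\Big[M+M'-\int\sum_zw_z\,(e^{y_z}-1-y_z)\,ds\Big]$$
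is a supermartingale, and
$$e^{y}-1-y\le\tfrac12\phi^2+C(|\phi|j+j^2+|\phi|^3).$$
Using (17) and Hoeffding's bound $\mathbb E_ce^{-\langle\phi_0,\eta_0-c\rangle}\le e^{\|\phi_0\|_2^2}$, we obtain (16).

Next, (14) expresses $\bar W_s$ through $\bar\eta_s=Q_{\lambda s}\eta_{(1-\lambda)s}$. We also replace $\eta_s$ by $\bar\eta_s$ in $\int\langle g_s,\eta_s\rangle\,ds$, and then minimize over each value $\bar\eta_s(x)$. Put
$$m(g,p)=\min_{0\le V\le1}\,[gV-pV(1-V)].$$
This function is positively homogeneous and 1-Lipschitz in each argument. Markov's inequality gives
$$-\ln\mathbb P_c(E_\epsilon)\ge\int_0^t\sum_x\big[c\psi_s+m\big(g_s,\gamma(\lambda s)\phi_s^2\big)\big]ds-C\epsilon b-\mathcal E,\tag{18}$$
with the deterministic error
$$\begin{aligned}\mathcal E={}&\|\phi_0\|_2^2+\int[C\delta+e(\lambda s)]\,\|\phi_s\|_2^2\,ds\\&+\int\big(\|Q_{\lambda s}g_s-g_s\|_1+\|g_s-(1-\lambda)g_{(1-\lambda)s}\|_1\big)\,ds .\end{aligned}\tag{19}$$
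It remains to choose the source in each dimension.

*Three dimensions.* Let $\alpha$ and $g$ be smooth and compactly supported in $(0,1)$ and $(0,1)\times\mathbb R^3$. Take
$$\gamma_3\psi_s=t^{-1/2}\alpha(s/t)\,\delta_0-t^{-2}g(s/t,x/\sqrt t),\qquad\lambda=t^{-3/4}.$$
Both $\|\phi_s\|_\infty$ and $\|\phi_s\|_2^2$ are $O(t^{-1/2})$. Hence $\delta=O(t^{-1/4})$ and $\mathcal E=o(b)$.

By the local limit theorem and $\|q_r\|_2\le Cr^{-3/4}$, the rescaled function $\gamma_3t\phi$ converges in $L^2$ to $\Phi=\mathcal G^*(\alpha\delta_0-g)$. The integral in (18) is therefore $(b/\gamma_3)[\min_v\Lambda+o(1)]$, where
$$\Lambda(v;\alpha,g)=\Lambda_1-\iint\Phi^2v(1-v),\qquad\Lambda_1=c\int\alpha+\iint g\,(v-c),\tag{20}$$
and $v$ ranges over all measurable functions with values in $[0,1]$.

This set is convex and weak-* compact. The functional $\Lambda$ is convex and lower semicontinuous in $v$, and concave in $(\alpha,g)$. The minimax theorem [15] thus provides a single $v$ with
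$$\sup_{\alpha,g}\Lambda(v;\alpha,g)=\sup_{\alpha,g}\min_{v'}\Lambda(v';\alpha,g)=:S_* .$$
We may assume that $S_*$ is finite. Optimizing over multiples of $(\alpha,g)$ gives $\Lambda_1^2\le4S_*\iint\Phi^2v(1-v)$.

By the Riesz theorem in $L^2(v(1-v)\,dx\,ds)$, there is an $f$ such that $\iint f^2/[4v(1-v)]\le S_*$ and $\Lambda_1=\iint\Phi f$ for all $(\alpha,g)$. Varying $g$ gives $v=c-\mathcal Gf$. Varying $\alpha$ gives $\mathcal Gf(\cdot,0)=c$. So $v$ is admissible in (7), and $S_*\ge\gamma_3\kappa_3$. This proves (15).

*Two dimensions.* For $\alpha\in\mathbb R$ and $g\in C_c^\infty(\mathbb R^2)$, take
$$\psi_s=\frac{\ln s}{\pi s}\big[\alpha\delta_0-s^{-1}g(x/\sqrt s)\big]\,\mathbf 1_{[t^a,t]}(s),\qquad\lambda=L^{-4}.$$
Both $\|\phi_s\|_\infty$ and $\|\phi_s\|_2^2$ are at most $CL^2/\max(s,t^a)$. Hence $\delta=O(L^{-2})$ and $\mathcal E=o(b)$. Times outside $[t^a,t/L]$ contribute $O(L\ln L)$ to (18).

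For the remaining times, the local limit theorem and dominated convergence show that $(\pi s/\ln s)\,\phi_s(\sqrt s\,y)$ converges in $L^2$, uniformly in $s$, to
$$\Phi=\mathcal R^*(\alpha\delta_0-g),\qquad \mathcal RF(y)=\int_1^\infty\big(e^{(r-1)\Delta/4}F\big)(\sqrt r\,y)\,\frac{dr}r .$$
The integrand is the semigroup of $\mathcal L$ at time $\ln r$, so $\mathcal R=-\mathcal L^{-1}$. For $F\in L^2$ the integral converges both in $L^2$ and uniformly.

The integral in (18) is thus
$$\frac{(1-a^2)L^2}{2\pi}\Big\{\min_V\Big(c\alpha+\int\big[g(V-c)-\Phi^2V(1-V)\big]dy\Big)+o(1)\Big\}.$$
Let $S_*$ be the supremum of this minimum over $(\alpha,g)$. The same minimax and Riesz argument produces $V=c-\mathcal RF$ with $V(0)=0$ and $J(V)\le S_*$. Hence $S_*\ge2\pi\kappa_2$, which proves (15).

*Four dimensions.* For a smooth function $k$ on $[0,1]$, take the time-independent source
$$\psi=\frac1L\Big[k(0)\delta_0+\int_0^1k'(\sigma)\,q_{t^\sigma}\,d\sigma\Big],\qquad\lambda=\frac{\sqrt L}t .$$
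Then $|\phi_s|\le(C/L)\int_0^{2t}q_r\,dr$, so $\|\phi_s\|_\infty$ and $\|\phi_s\|_2^2$ are $O(1/L)$. Hence $\delta=O(L^{-1/2})$. Since $\|Q_{\lambda s}q_r-q_r\|_1\le C\min(1,\sqrt L/r)$, we again have $\mathcal E=o(b)$.

Write $|x|^2=t^\sigma$. The Gaussian approximation to $q_r(x)$ is $4(\pi r)^{-2}e^{-2|x|^2/r}$. For $\epsilon'\le\sigma\le1-\epsilon'$ and $s\le t-t/L$, it gives
$$\phi_s(x)=\frac{2k(\sigma)+o(1)}{\pi^2L|x|^2},\qquad g(x)=-\frac{k'(\sigma)+o(1)}{\pi^2L^2|x|^4}.$$
The other sites and times contribute $O(\epsilon'b)$ to the term containing $m$. The volume element is $\pi^2|x|^4L\,d\sigma$, and $\sum_x\psi=k(1)/L$. The integral in (18), divided by $b$, therefore tends to
$$ck(1)+\int_0^1m(-k',\mu k^2)\,d\sigma,\qquad\mu=\frac{4\gamma_4}{\pi^2}.\tag{21}$$

Put $\theta=\arcsin\sqrt c$, fix $0<\theta_0<\theta$, and choose
$$\vartheta(\sigma)=\theta_0+(\theta-\theta_0)\sigma,\qquad k=\frac{2\vartheta'}{\mu\sin2\vartheta}.$$
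Then $-k'=\mu k^2\cos2\vartheta$, so the minimum defining $m$ is attained at $V=\sin^2\vartheta$. After an integration by parts, (21) equals $k(0)\sin^2\theta_0+(\theta-\theta_0)^2/\mu$. We drop the first term, which is positive, and let $\theta_0\to0$. Since $\theta^2/\mu=\kappa_4$, this proves (15).

### D. Lower Bound

We say that a lattice profile $v$ *leads to* $v'$ in time $\tau$ at cost $\Gamma$ if, for every finite set $A$,
$$\mathbb P_v(\eta_\tau=0\text{ on }A)\ge e^{-\Gamma}\prod_{x\in A}[1-v'(x)].\tag{22}$$
By duality this implies $H_v(\tau+I)\ge e^{-\Gamma}H_{v'}(I)$. Costs therefore add along a chain of profiles.

*One step.* Let $\tau\to\infty$ and put $\omega=\gamma(\tau)\tau^{1-d/2}$, which tends to zero. Suppose that $v$ and $v'=Q_\tau v-\tau f$ take values in a fixed compact subinterval of $(0,1)$, and that
$$\tau\|f\|_\infty=o(\omega^{4/5}),\qquad\sqrt\tau\,{\rm Lip}(v)\le\omega^{1/4}.\tag{23}$$
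Tile the lattice by cubes of side $\lceil D\sqrt\tau\rceil$. Let $f^*$ be the maximum of $|f|$ on each cube, and let $\Omega$ be the union of the cubes where $f^*>0$. We show that for every $\epsilon>0$ there are $D$ and $C$ such that, for large $\tau$, (22) holds with
$$\Gamma=(1+\epsilon)\,\tau\sum_{x\in\Omega}\frac{(f^*+C\omega/\tau)^2}{4\gamma(\tau)\,v(1-v)}.\tag{24}$$

Start independent walks from a set $B=\{x_1,\dots,x_n\}$ inside one cube, where $n\le n_*=\lfloor\omega^{-1/5}\rfloor$. Let $E_{ij}$ be the event that walks $i$ and $j$ meet during $[\epsilon\tau,\tau]$. Decomposing by the last meeting gives
$$\mathbb P(E_{ij})\ge2\gamma(\tau)\int_{\epsilon\tau}^\tau q_{2s}(x_i-x_j)\,ds .$$
Moreover,
$$2\sum_{i<j}q_{2s}(x_i-x_j)=\Big\|\sum_iq_s(\cdot-x_i)\Big\|_2^2-nq_{2s}(0).$$
The cube enlarged by $\sqrt{D\tau}$ on each side carries mass at least $n(1-1/D)$. By Cauchy–Schwarz, the squared norm is at least $(1-\epsilon)n^2(D\sqrt\tau)^{-d}$ when $D$ is large.

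We also need to control double meetings. The probability that two walks meet within time $\tau$, summed over their initial separation, is $1+2\int_0^\tau\gamma\le C\tau\gamma(\tau)$. After time $\epsilon\tau$, a walk occupies any given site with probability at most $C\tau^{-d/2}$. Thus $\mathbb P(E_{ij})\le C\omega$.

For distinct pairs, $\mathbb P(E_{ij}\cap E_{kl})\le C\omega^2$. If the pairs are disjoint, this follows from independence. If they share a walk, apply the same estimate at the earlier meeting time, which does not depend on the third walk. Bonferroni's inequality and $n^3\omega\le1$ now give
$$\mathbb P(\text{some pair meets by time }\tau)\ge\omega\big[(1-\epsilon)^2n^2D^{-d}-Cn\big].\tag{25}$$

Construct the coalescing system by erasing one walk whenever two surviving walks meet. With $u=1-v$,
$$\mathbb P_v(\eta_\tau=0\text{ on }B)-\prod_BQ_\tau u=\mathbb E\Big[\prod_{\rm surviving}u(X^i_\tau)-\prod_{\rm all}u(X^i_\tau)\Big].$$
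The integrand is nonnegative. Let $u_0=1-v_0$ be the value of $u$ at a corner of the cube. Except with probability at most $n\omega$, every displacement is at most $\sqrt\tau\ln(1/\omega)$. In that case (23) shows that every factor is $u_0+o(1/n_*)$. If a meeting also occurs, the integrand is at least $(1-o(1))u_0^{n-1}v_0$.

We divide by $\prod_BQ_\tau u=(1+o(1))u_0^n$ and take logarithms, using (25) and $n^2\omega\to0$. Since $1-v'=Q_\tau u+\tau f$, we find
$$\ln\frac{\prod_B(1-v')}{\mathbb P_v(\eta_\tau=0\text{ on }B)}\le\frac{(1+\epsilon)(\tau f^*+C\omega)\,n-(1-\epsilon)^3v_0\,\omega D^{-d}n^2}{u_0}.\tag{26}$$

Now let $A$ be arbitrary. In each cube of $\Omega$, split $A$ into groups of $n_*$ sites and at most one smaller group. Outside $\Omega$, split it into single sites. By Harris' inequality, the costs of the groups can be added.

Single sites outside $\Omega$ cost nothing. Full groups also cost nothing, because (23) makes (26) negative at $n=n_*$. Each cube therefore costs at most the maximum over $n$ of the quadratic in (26). Since $D^d/\omega=(D\sqrt\tau)^d/[\tau\gamma(\tau)]$, this is (24) after renaming $\epsilon$.

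*Smooth histories.* Choose the following scales.

| $d$ | step $\tau$ | smoothness scale $t_*$ | cost scale $b_*$ |
|---|---|---|---|
| 2 | $tL^{-0.9}$ | $t$ | $L$ |
| 3 | $t^{0.7}$ | $t$ | $\sqrt t$ |
| 4 | $t^{0.51}$ | $t^{0.95}$ | $t/L$ |

Let $v(s,x)$ be smooth on $[0,t]\times\mathbb R^d$, with values in a fixed compact subinterval of $(0,1)$. Assume that $v=c$ for $s=0$ and for $|x|^2>Ct$, and that $|\partial_s^j\nabla^kv|\le C_{jk}t_*^{-j-k/2}$. Define $f$ by (6). Using steps of length $\tau'\in[\tau,2\tau]$, put
$$\tilde v_0=c,\qquad\tilde v_{s+\tau'}=Q_{\tau'}\tilde v_s-\tau'f(s,\cdot).$$

The operator $Q$ contracts suprema and Lipschitz constants. Taylor's formula therefore gives $|\tilde v-v|\le Ct\tau/t_*^2\to0$, and ${\rm Lip}(\tilde v)\le Ct\,t_*^{-3/2}$. With $|f|\le C/t_*$, the chosen scales satisfy (23).

In each cube and step, $f^*+C\omega/\tau$ differs from $|f|$ by $O(\sqrt\tau\,t_*^{-3/2}+\omega/\tau)$. This is $o(1/t)$ for $d=2,3$ and $O(t^{-1.02})$ for $d=4$. The space-time volume involved is $O(t^{1+d/2})$. The costs (24) thus sum to at most $(1+o(1))S(v)/\gamma(t)+o(b_*)$.

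Let $t_j$ be any step times and $I_j$ any time intervals in $[0,\infty)$. Applying (10) at each $t_j$, and (22) in between, we obtain
$$-\ln H_c\Big(\bigcup_j(t_j+I_j)\Big)\le(1+o(1))\frac{S(v)}{\gamma(t)}+o(b_*)-\sum_j\ln H_{\tilde v_{t_j}}(I_j).\tag{27}$$

*Four dimensions.* For $c=\sin^2\theta$, define $\bar\kappa(\theta)=\limsup[-\ln H_c([0,t])/b]$. Fix $\sigma_0=0.95$ and $0<\theta'<\sigma_0\theta$. Let $V(\sigma)$ be smooth and monotone, equal to $\sin^2\theta'$ for $\sigma\le\sigma_0+\epsilon$ and to $c$ for $\sigma\ge1-\epsilon$. Take
$$v=c+\chi(sL^2/t)\,\big[V(\ln|x|^2/L)-c\big],$$
where $\chi$ rises smoothly from 0 to 1 on $[0,1]$ and then stays at 1.

The initial ramp contributes $o(b)$ to the action. After it, $f=[V'+O(1/L)]/(2L|x|^2)$ on the annulus where $V$ varies, and $f=0$ elsewhere. Hence
$$\frac{S(v)}{\gamma_4}\simeq b\int_{\sigma_0}^1\frac{V'^2\,d\sigma}{4\mu V(1-V)} .$$
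Taking $\epsilon$ small and $\arcsin\sqrt V$ nearly linear brings this integral arbitrarily close to $(\theta-\theta')^2/[\mu(1-\sigma_0)]$.

We use (27) with $T=t^{\sigma_0}$, $t_j=t/L^2+jT$ and $I_j=[0,T]$. The interval $[0,t/L^2]$ costs $o(b)$ by (12). Put $c'=\sin^2(\sigma_0\theta)$. For large $t$, we have $\tilde v_{t_j}\le c'$ in the ball $|x|^2\le t^{\sigma_0+\epsilon}$.

Compare $\Xi([0,T])$ with independent walks leaving the origin at rate one. The number of its points outside the ball is dominated by a Poisson variable of mean at most $e^{-L^2}$. This number exceeds $T/L^2$ with probability at most $e^{-T}$. By (9),
$$H_{\tilde v_{t_j}}([0,T])\ge e^{-CT/L^2}\big[H_{c'}([0,T])-e^{-T}\big],$$
and $e^{-T}$ is negligible by (12). Summing over $j$ and letting $\theta'\to\sigma_0\theta$ gives
$$\bar\kappa(\theta)\le\frac{\bar\kappa(\sigma_0\theta)}{\sigma_0}+\frac{(1-\sigma_0)\theta^2}\mu .\tag{28}$$

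Thus $\bar\kappa(\theta)/\theta-\theta/\mu$ does not decrease when $\theta$ is replaced by $\sigma_0\theta$. By (12), it tends to zero as $\theta\to0$. Hence $\bar\kappa(\theta)\le\theta^2/\mu$, and Eq. (1) is proved for $d=4$.

*Two and three dimensions.* Let $v$ be a history on $[0,K]$ with finite action, with $\sup v<1$, and with $v(s,0)=0$ for $s>s_0$. We show that, for $s_0<s_1<s_2<K$ and $T\to\infty$,
$$-\ln H_c([s_1T,s_2T])\le[S(v)+o(1)]\,\frac{T^{d/2-1}}{\gamma(T)} .\tag{29}$$

First, finite action forces $v$ to be small near the origin. Take $\chi\in C_c^\infty(s_0,K)$ equal to one near $[s_1,s_2]$, and put $Y(x)=\int\chi^2v\,ds$. Then $Y(0)=0$ and
$$\frac{\Delta Y}{2d}=\int(\chi^2f-2\chi\chi'v)\,ds .$$
By Cauchy–Schwarz, $|\Delta Y|\le F\sqrt Y$ for some $F\in L^2_{\rm loc}$.

Let $\bar Y(r)$ be the spherical mean of $Y$. Let $G_r$ be the Green function of the ball $B_r$ with pole at its center. It is radial, and $\|G_r\|_2^2=Cr^{4-d}$. Therefore
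$$\bar Y(r)=\int_{B_r}G_r\,\Delta Y\le C\|F\|_{L^2(B_r)}\Big[r^{4-d}\max_{r'\le r}\bar Y(r')\Big]^{1/2}.$$
Taking the maximum over smaller radii gives
$$\bar Y(r)=o(r^{4-d})\qquad(r\to0).\tag{30}$$
By dominated convergence, it follows that
$$R_h(v)=\frac1{h^2}\int_{s_1-2h}^{s_2}\!\int e^{-\beta|x|/\sqrt h}\,v\,dx\,ds\ \longrightarrow\ 0\qquad(h\to0).$$

Next, fix a small $h$ and smooth the history. Extend $v$ by $c$ to negative times, convolve it with a smooth space-time density supported on positive time lags, and mix it with a small amount of the constant $c$. By convexity, these operations do not increase $S$. The result stays away from 0 and 1, and all derivatives of $v-c$ lie in $L^2$. We can thus cut off $v-c$ at a large distance with an arbitrarily small change in $S$. The change in $R_h$ can also be made arbitrarily small, and the upper bound $\max(c,\sup v)<1$ is preserved.

Apply (27) to the smoothed function $v(s/T,x/\sqrt T)$, whose action is $T^{d/2-1}S(v)$. Take $I_j=[hT,2hT]$ and $t_j=(s'+jh)T\le s_2T$ for $j\ge0$, where $s'\in[s_1-2h,s_1-h]$. The shifted intervals cover $[s_1T,s_2T]$. By (11) and (13),
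$$-\sum_j\ln H_{\tilde v_{t_j}}(I_j)\le\frac{T^{d/2-1}}{\gamma(T)}\Big[\frac Ch\sum_j\int e^{-\beta|x|/\sqrt h}\,v(s'+jh,x)\,dx+o(1)\Big].$$
Here $C$ depends neither on $h$ nor on the smoothing. Averaging over $s'$ shows that, for some $s'$, the bracket is at most $CR_h+o(1)$. Since $R_h$ is arbitrarily small, (29) follows.

For $d=3$, take a nearly optimal history in (7), with $s_0=0$ and $T=t/s_2$. The omitted interval $[0,s_1T]$ costs at most $C\sqrt{s_1T}$ by (10) and (12). Letting $s_1\to0$ and $s_2\to1$ proves Eq. (1).

For $d=2$, take a nearly optimal $V$ in (8), and put
$$v=c+[1-\chi(s)^2]\,[V(x/\sqrt s)-c].$$
Here $\chi$ decreases smoothly from 1 for $s\le1/4$ to 0 for $s\ge1/2$. Concavity gives $v(1-v)\ge(1-\chi^2)V(1-V)+\chi^2c(1-c)$. For $s\ge1/4$, Cauchy–Schwarz then bounds the integrand of $S$ by
$$\frac{(\mathcal LV)^2}{4s^2V(1-V)}+\frac{\chi'^2(V-c)^2}{c(1-c)} .$$
The action on $[0,2K]$ is thus at most $J(V)\ln K+C$, with $C$ independent of $K$. By (29),
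$$-\ln H_c([T,KT])\le[J(V)\ln K+C+o(1)]\,\frac{\ln T}\pi .$$

We cover $[t^a,t]$ by the intervals $[K^j,K^{j+1}]$, use (10), and let first $t$ and then $K$ tend to infinity. For $0\le a<1$ this gives
$$-\ln H_c([t^a,t])\le\big[(1-a^2)\kappa_2(c)+o(1)\big]L^2 .\tag{31}$$
The interval $[0,1]$ has finite cost, so the case $a=0$ completes the proof of Eq. (1).

### E. Small Concentrations

The two-dimensional amplitude satisfies
$$\frac c2\le\kappa_2(c)\le\frac{\sqrt c}2\,{\rm artanh}\sqrt c .\tag{32}$$
Thus $\kappa_2=c/2+O(c^2)$, which proves the first-order prediction of [5]. For equal concentrations, $0.25\le\kappa_2\le0.312$.

For the lower bound, put $X=zV''+(1+z)V'$. Then
$$\frac{X^2}{V(1-V)}\ge\frac{4X}z-\frac{4V}{z^2}=4\Big(V'+V+\frac Vz\Big)' .$$
The expression in parentheses has upper limit at least $c$ at infinity, because $V-c\in L^2$. Its lower limit at zero is at most 0. Otherwise $(zV)'\ge\epsilon z$ near zero, so $V\ge\epsilon z/2$, contradicting (30) for the history just constructed. Integration gives $\kappa_2\ge c/2$.

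For the upper bound, take $V=cU$ with
$$U(z)=\frac1{\Gamma(\sqrt2)}\int_0^ze^{-y}\,y^{\sqrt2-1}\,(1-y/z)^{\sqrt2}\,dy .$$
By Kummer's equation, $U''+(1+1/z)U'=2U/z^2$. The function increases from 0 to 1, with $U=O(z^{\sqrt2})$ at zero and $1-U\simeq2/z$ at infinity. Since $X=2cU/z$, Eq. (3) gives
$$\kappa_2\le\frac12\sum_{k\ge1}c^km_k,\qquad m_k=\int_0^\infty\frac{U^k}{z^2}\,dz .$$
Multiplying the differential equation by $U^{k-1}$ and integrating by parts yields $2m_k\le(1+m_k)/k$. Hence $m_k\le1/(2k-1)$, and summing the series gives (32).

## III. Few Opinion Changes

We now prove Eq. (4). In this section $c=\min(c_+,c_-)$, and $N_t$ is the number of changes at the origin by time $t$.

### A. A Single Time Interval

A voter who divides an interval between the two opinions must change opinion often. Precisely, for every $\epsilon>0$ there is a $\delta>0$ such that, as $\tau\to\infty$,
$$\sup_\eta\,\mathbb P_\eta\Big(N_\tau\le\delta\tau\gamma(\tau),\ \ \epsilon\le\frac1\tau\int_0^\tau\eta_s(0)\,ds\le1-\epsilon\Big)\to0 .\tag{33}$$

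Put $\ell=\tau/\ln^3\tau$ and $y_s=Q_s\eta(0)$. For $\ell\le s\le\tau$, the variable $Y_s=Q_\ell\eta_{s-\ell}(0)$ has mean $y_s$. By duality, its variance is at most the probability that two independent walks from the origin meet during $[\ell,\tau]$. This is at most
$$\int_\ell^{2\tau}q_{2s}(0)\,ds\Big/\int_0^\tau q_{2s}(0)\,ds\ \longrightarrow\ 0 .$$

Each of the processes $\eta_s(0)-Y_s$ and $w_0(\eta_s)-\mathbb E[w_0(\eta_s)|\mathcal F_{s-\ell}]$ is bounded, centered, and uncorrelated at time separations above $\ell$. Their integrals are therefore $O(\sqrt{\ell\tau})=o(\tau\gamma(\tau))$ in $L^2$. Also, $N_\tau-\int_0^\tau w_0\,ds$ is a martingale with variance at most $\tau$. Together with (14), these facts give
$$\frac1\tau\int_0^\tau\eta_s(0)\,ds=\frac1\tau\int_0^\tau y_s\,ds+o(1),\qquad\frac{N_\tau}{\tau\gamma(\tau)}=\frac2\tau\int_0^\tau y_s(1-y_s)\,ds+o(1),$$
in probability and uniformly in $\eta$.

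Suppose that the time average of $y$ lies in $[\epsilon/2,1-\epsilon/2]$. By continuity, $y_s\in[\epsilon/4,1-\epsilon/4]$ for some $s\in[\epsilon\tau/4,\tau]$. Since $|dy_s/ds|\le C/s$, the time average of $y(1-y)$ is then at least $\epsilon^3/C$. This proves (33).

### B. The Lower Tail

For $d=3,4$, and for $d=2$ with $a=0$, the lower bound in (4) follows from (1). For $d=2$ and $a>0$, require the origin to hold the majority opinion on $[n/4,t]$. Its clock rings more than $n$ times before time $n/4$ with probability at most $e^{-n/2}$. Hence
$$\mathbb P(N_t\le n)\ge H_c([n/4,t])-e^{-n/2},$$
and (31) gives the lower bound.

For the upper bound, use the measure $\nu$ of Sec. II C. When $d=2$, define it with an exponent $a'\in(a,1)$. Its total mass is at most $b$. Divide its support into $M=\lceil\epsilon b\rceil$ intervals of equal mass. Their lengths tend to infinity, and the density of $\nu$ varies by a factor $1+o(1)$ within each.

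Call an interval of length $\tau$ *busy* if it contains more than $\delta\tau\gamma(\tau)$ changes. Call it *exceptional* if the event in (33) occurs there.

If $N_t\le n$, only $o(M)$ intervals are busy. For $d=3,4$ this follows from $n=o(t)$. For $d=2$ no interval is busy, since every length is at least $t^{a'}/(CL)$.

By the Markov property and (33), at least $\epsilon M$ intervals are exceptional with probability at most $2^Mp_t^{\epsilon M}$, where $p_t\to0$. This is eventually smaller than $e^{-Cb}$ for every $C$.

In all remaining cases the origin nearly follows one of the $2^M$ patterns $\xi(s)\in\{0,1\}$ that are constant on each interval:
$$\int\mathbf 1[\eta_s(0)\ne\xi(s)]\,d\nu\le3\epsilon b .\tag{34}$$

Fix a pattern and condition on the backward walks. Let $\nu_x$ be the $\nu$-measure of the times at which the origin's opinion descends from the initial site $x$. Let $\xi_x$ be a value that the pattern takes on at least half of this measure. The left side of (34) is then at least
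$$\tfrac12\sum_x\nu_x\,\mathbf 1[\eta_0(x)\ne\xi_x].$$
These indicators are independent, and their means are at least $c$. The sum therefore stochastically dominates $\sum_x\nu_x\eta_0(x)=\int\eta_s(0)\,d\nu$. Consequently,
$$\mathbb P(N_t\le n)\le2^M\big[\mathbb P_c(E_{6\epsilon})+p_t^{\epsilon M}\big].$$
We apply (15), let $\epsilon\to0$, and finally let $a'\to a$ when $d=2$. This proves Eq. (4).

## IV. Summary

We have determined the leading exponential decay of voter persistence in two, three and four dimensions, for all initial concentrations. The upper bound controls the fluctuations of the opinion field, and the lower bound counts meetings within small groups of backward walks. Both lead to the same convex action.

The result extends to the lower tail of $P_n(t)$. In three and four dimensions, making $o(t)$ changes is as unlikely, to leading exponential order, as making none. This tail is much heavier than a Poissonian one. In two dimensions the decay is governed by $\kappa_2(\ln^2t-\ln^2n)$.

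Only $\kappa_4$ has been obtained in closed form. Whether the variational problems for $\kappa_2$ and $\kappa_3$ have explicit solutions remains open, as does the crossover from Eq. (4) to $n$ of the order of its mean.
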